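\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Var}{Var}
\allowdisplaybreaks

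\begin{document}
\title{Covert Identification over Arbitrary Discrete\\ Memoryless Channels with Non-Vanishing Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how many identification (ID) messages can be sent covertly over a pair of discrete memoryless channels when the error probabilities of the three kinds are held at positive values $\lambda_1,\lambda_2,\lambda_3$ with $\lambda_1+\lambda_2<1$. Zhang and Tan found the capacity for binary inputs, vanishing errors and a relative entropy constraint, and they expected a strong converse. We show that the strong converse fails, and we find the capacity for all such error levels, all finite alphabets, and a class of covertness metrics that includes relative entropy, variational distance and the probability of missed detection. In the square-root regime, the largest number of messages satisfies $\log\log M^*=rL\sqrt n-\sqrt{rV/2}\,n^{1/4}\sqrt{\log n}+o(n^{1/4})$. Here $L$ and $V$ depend only on the channels, and $r$ is the largest shift for which $(\lambda_1+\lambda_2)\cN(0,1)+(1-\lambda_1-\lambda_2)\cN(r,1)$ is covert relative to $\cN(0,1)$. For the remaining non-trivial channels, $\log\log M^*$ is of order $\sqrt n\log n$ or $n$, and we give the exact constants. No shared key is used. The achievability proof mixes silence, a short beacon and a constant composition code. The converse combines partial channel resolvability with one explicit test for the warden.
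\end{abstract}

\section{Introduction}

A code for Shannon's transmission problem must tell the receiver which message was sent. A code for the \emph{identification problem} of Ahlswede and Dueck~\cite{AD} only has to let each receiver decide whether its own message was sent. With a stochastic encoder, this weaker requirement allows $\exp(\exp(nC+o(n)))$ messages over $n$ uses of a discrete memoryless channel (DMC) of capacity $C$. Han and Verd\'u~\cite{HV} proved the \emph{strong converse}: the constant $C$ does not improve if the errors of the first and second kinds are allowed fixed values whose sum is less than one. Watanabe~\cite{Wat} found the second-order term when the error of the second kind vanishes.

In \emph{covert communication}, the sender must also keep a warden from learning that the channel is in use. Bash, Goeckel and Towsley~\cite{BGT} showed that this limits transmission to $\Theta(\sqrt n)$ bits. The constant for DMCs is due to Wang, Wornell and Zheng~\cite{WWZ} and to Bloch~\cite{Blo}, who also describe the exceptional channels that allow $\Theta(n)$ or $\Theta(\sqrt n\log n)$ bits. For binary inputs and \emph{maximum} error probability, the second-order term has order $n^{1/4}$. It was determined by Tahmasbi and Bloch~\cite{TB} under Kullback--Leibler (KL) divergence, and recently by Zhang, Zhou and Li~\cite{ZZL} under variational distance. Under \emph{average} error probability, adding all-zero codewords defeats the strong converse~\cite[Appendix~A]{TB}. For that criterion, Bouette, Luzzi and Bloch~\cite{BLB} gave upper and lower bounds on the covert capacity of the Gaussian channel, and their bounds do not meet.

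Zhang and Tan~\cite{ZT} joined the two problems. For binary-input DMCs satisfying absolute continuity conditions, with vanishing errors and KL divergence at most $\delta$, they proved that the optimal value of $(\log\log M)/\sqrt n$ is
\begin{equation}\label{eq:ZT}
\sqrt{\frac{2\delta}{\chi_2(Q_1\|Q_0)}}\;\DD(P_1\|P_0),
\end{equation}
and that no shared key is needed. Here $P_x$ and $Q_x$ are the output laws of input $x$ at the receivers and at the warden. Related bounds, for identification with effective secrecy, appear in~\cite{Ros}. Three questions arise from~\cite{ZT}: (i) \emph{Does the strong converse anticipated there hold, and if not, what is the capacity at fixed error levels?} (ii) \emph{What happens under variational distance or the probability of missed detection?} (iii) \emph{What is the answer for general channels, and how fast is it approached?}

Our contributions are as follows.
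\begin{itemize}
\item We find the exact capacity at all positive error levels with $\lambda_1+\lambda_2<1$. It is strictly larger than~\eqref{eq:ZT}, so the strong converse is false. It depends on the error levels only through $\lambda_1+\lambda_2$.
\item We do so for arbitrary finite alphabets, with no absolute continuity assumption, and for a class of metrics that contains both of those in (ii).
\item In the square-root regime we find the second-order term. Its order is $n^{1/4}\sqrt{\log n}$, and the remainder is $o(n^{1/4})$.
\item The same proof gives the corresponding results for covert \emph{transmission} with a key under average error probability. This settles the DMC counterpart of the problem in~\cite{BLB}.
\end{itemize}

The achievability proof starts from the random code of~\cite{ZT}, in which a demapping region is a union of threshold sets. The idea of staying silent with positive probability comes from~\cite{TB,BLB}. Silence uses up only the error of the first kind. To use the error of the second kind as well, we add a beacon of polylogarithmic weight. The extra factor $\sqrt{\log n}$ has the same origin as the one found by Yang, Caire, Durisi and Polyanskiy~\cite{YCDP} under long-term power constraints.

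On the receivers' side, the converse adapts the partial resolvability argument of Steinberg~\cite{Ste} and Watanabe~\cite{Wat}. The main work is on the warden's side. A bound on the \emph{mean} weight of the input, as used in~\cite{ZT,BLB}, is not tight at fixed error levels. We instead bound the expectation of a nonlinear function of the input type.

Section~\ref{sec:pre} collects notation and tools. Section~\ref{sec:model} states the problem and the results and outlines the proofs. Sections~\ref{sec:ach} and~\ref{sec:conv} prove achievability and the converse, and Section~\ref{sec:end} lists what remains open.

\section{Preliminaries}\label{sec:pre}

Logarithms are natural, and boldface letters denote vectors of length $n$. We write $\DD$ for KL divergence, $\chi_2$ for chi-squared divergence, and $\|\cdot\|$ for the Euclidean norm. The variable $G$ is standard normal with distribution function $\Phi$. The letter $c$ denotes positive constants that do not depend on $n$ and may change from line to line. Estimates are asserted for large $n$ and are uniform in the code and the input sequence.

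If $h$ is non-decreasing, non-constant and of at most exponential growth, then $s\mapsto\E h(s+G)$ is smooth, and
\begin{equation}\label{eq:stein}
\frac{d}{ds}\E h(s+G)=\E[Gh(s+G)]>0 .
\end{equation}
We also use three published results.

\begin{lemma}[Hoeffding, Bernstein and Cantelli; see~\cite{BLM}]\label{lem:conc}
Let $X$ be a sum of $N$ independent variables, each ranging in an interval of length $c$, and let $\omega=\Var X$. For $t>0$, $\PP(X-\E X\ge t)$ is at most each of
\[
e^{-2t^2/(Nc^2)},\qquad e^{-t^2/(2\omega+ct)},\qquad \omega/(\omega+t^2).
\]
\end{lemma}

\begin{lemma}[Bentkus~\cite{Ben}]\label{lem:BE}
Let $T=\sum_iT_i$ be a sum of independent random vectors in $\mathbb R^d$ with invertible covariance $\Sigma$. For every convex set, its probabilities under the law of $T$ and under $\cN(\E T,\Sigma)$ differ by at most $c_d\sum_i\E\|\Sigma^{-1/2}(T_i-\E T_i)\|^3$, where $c_d$ depends only on $d$.
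\end{lemma}

\begin{lemma}[Hoffman~\cite{Hof}]\label{lem:hof}
If the polyhedron $\{\theta\ge0:A\theta=w\}$ is non-empty, then every $\theta\ge0$ lies within distance $c\|A\theta-w\|$ of it, where $c$ depends only on the matrix $A$.
\end{lemma}

\section{Problem Setting, Main Results, and Proof Sketches}\label{sec:model}

The alphabets $\cX,\cY,\cZ$ are finite, and $0\in\cX$ is the innocent symbol. Input $x$ produces the law $P_x$ on $\cY$ at the receivers and the law $Q_x$ on $\cZ$ at the warden. We write $P_\x=\prod_iP_{x_i}$, and $P_U=\sum_\x U(\x)P_\x$ for a distribution $U$ on $\cX^n$. The laws $Q_\x$ and $Q_U$ are defined in the same way. A symbol $x$ is \emph{informative} if $P_x\ne P_0$, and \emph{revealing} if $Q_x\not\ll Q_0$. Let $\A$ be the set of non-zero symbols that are not revealing.

We assume only that $\A$ contains an informative symbol. Otherwise no information can be sent under a KL constraint, since any use of a revealing symbol makes the divergence infinite.

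\begin{definition}[Identification codes]
A code with $M$ messages consists of distributions $U_1,\dots,U_M$ on $\cX^n$ and demapping regions $\D_1,\dots,\D_M\subseteq\cY^n$. Its average input is $\bar U=\frac1M\sum_mU_m$.
\end{definition}

\begin{definition}[Error probabilities]
The code has error levels $(\lambda_1,\lambda_2,\lambda_3)$ if, for all $m$ and all $m'\ne m$,
\[
P_{U_m}(\D_m^c)\le\lambda_1,\qquad P_{U_{m'}}(\D_m)\le\lambda_2,\qquad P_\zero(\D_m)\le\lambda_3 .
\]
\end{definition}

\begin{definition}[Covertness]\label{def:cov}
The code is $\delta$-covert if $\dd(Q_{\bar U}\|Q_\zero)\le\delta$, where $\dd$ is a fixed metric of one of two kinds.
\begin{enumerate}
\item An $f$-divergence, $\dd_f(P\|Q)=\E_Qf(P/Q)+f'(\infty)P(\{Q=0\})$. Here $f$ is convex on $(0,\infty)$, $f(1)=0$, $f$ is not affine on any neighborhood of $1$, and $f(u)=O(u^2)$ as $u\to\infty$. We put $f(0)=f(0+)$, and $f'$ is the right derivative.
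\item The excess power at a level $\alpha\in(0,1)$, $\dd_\alpha(P\|Q)=\max\{\E_P\phi:0\le\phi\le1,\ \E_Q\phi\le\alpha\}-\alpha$.
\end{enumerate}
\end{definition}

The first kind includes KL divergence in either direction, variational distance, squared Hellinger distance and $\chi_2$. The second requires the warden's probability of missed detection at false-alarm level $\alpha$ to be at least $1-\alpha-\delta$, as in~\cite{TB}. Let $M^*$ be the largest size of a $\delta$-covert code of length $n$ with error levels $(\lambda_1,\lambda_2,\lambda_3)$. With $\dd=\DD$ and $\cX=\{0,1\}$, this is the model of~\cite{ZT}.

The metric and the error levels enter the answer through a single number. Put
\[
p\triangleq1-\lambda_1-\lambda_2,\qquad
\Delta(q,\rho)\triangleq\dd\big((1-q)\cN(0,1)+q\,\cN(\rho,1)\,\big\|\,\cN(0,1)\big).
\]
The likelihood ratio of this pair is $\ell_{q,\rho}(t)=1-q+qe^{\rho t-\rho^2/2}$.

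\begin{lemma}\label{lem:Delta}
For $q\in(0,1)$, the function $\Delta(q,\cdot)$ is continuous on $[0,\infty)$, vanishes at $0$, and has a positive derivative at every $\rho>0$. Moreover, $\Delta$ is locally Lipschitz on $(0,1)\times(0,\infty)$.
\end{lemma}

The proof is in Appendix~\ref{app:aux}. For $0<\delta<\Delta(p,\infty)$, we define $r>0$ as the unique solution of
\begin{equation}\label{eq:r}
\Delta(p,r)=\delta .
\end{equation}
For KL divergence and $\chi_2$ we have $\Delta(p,\infty)=\infty$, so every $\delta>0$ is covered. For variational distance the condition is $\delta<p$. A larger $\delta$ would let the sender transmit openly with probability $p$.

Next we classify the channels. For $\theta\in\mathbb R^\A$ with $\theta\ge0$, let
\[
\chi(\theta)\triangleq\sum_{z:Q_0(z)>0}\frac{\big(\sum_{x\in\A}\theta_x(Q_x(z)-Q_0(z))\big)^2}{Q_0(z)} .
\]
Call $x\in\A$ \emph{free} if $\theta_x>0$ for some $\theta\ge0$ with $\chi(\theta)=0$. Exactly one of the following cases holds.
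\begin{itemize}
\item[(A)] No free symbol is informative, and $P_x\ll P_0$ for all $x\in\A$. Put $a_x=\DD(P_x\|P_0)$ and $V_x=\Var_{P_x}\log(P_x/P_0)$.
\item[(B)] No free symbol is informative, and $P_x\not\ll P_0$ for some $x\in\A$. Put $a_x=P_x(\{y:P_0(y)=0\})$.
\item[(C)] Some free symbol is informative. Put $C_0=\max\{I(\pi):\sum_x\pi_xQ_x=Q_0\}$, where $I(\pi)$ is the mutual information of the receivers' channel under the input distribution $\pi$.
\end{itemize}
In case (C), $C_0>0$, because a feasible $\pi$ can charge both $0$ and an informative free symbol. In cases (A) and (B), let
\begin{equation}\label{eq:L}
L\triangleq\max\{\ip\theta a:\theta\ge0,\ \chi(\theta)\le1\}.
\end{equation}
In case (A), let $V$ be the minimum of $\sum_x\theta_xV_x$ over the maximizers in~\eqref{eq:L}.

\subsection*{Main result: The optimal size of a covert identification code}

\begin{theorem}\label{thm}
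Let $\lambda_1,\lambda_2,\lambda_3>0$ with $\lambda_1+\lambda_2<1$, let $0<\delta<\Delta(p,\infty)$, and let $r$ solve~\eqref{eq:r}. As $n\to\infty$,
\[
\log\log M^*=
\begin{cases}
rL\sqrt n-\sqrt{rV/2}\;n^{1/4}\sqrt{\log n}+o(n^{1/4}) &\text{in case (A)},\\[2pt]
\big(\tfrac12rL+o(1)\big)\sqrt n\,\log n &\text{in case (B)},\\[2pt]
\big(C_0+o(1)\big)\,n &\text{in case (C)}.
\end{cases}
\]
\end{theorem}

We comment on the statement.
\begin{enumerate}
\item For KL divergence,
\begin{equation}\label{eq:rKL}
\sqrt{2\delta/p}<r<\sqrt{2\delta}/p .
\end{equation}
Indeed, strict convexity gives $\Delta(p,r)<pr^2/2$. Also $\Delta(p,r)>(pr)^2/2$, because $\cN(pr,1)$ is the unique law of mean $pr$ closest to $\cN(0,1)$.

\item The channels of~\cite{ZT} belong to case (A), with $L=\DD(P_1\|P_0)/\sqrt{\chi_2(Q_1\|Q_0)}$. By~\eqref{eq:rKL}, the capacity $rL$ exceeds~\eqref{eq:ZT} by a factor larger than $p^{-1/2}$. \emph{The strong converse therefore fails at all these error levels.} Letting the error levels tend to zero, with a diagonal argument for achievability, recovers~\eqref{eq:ZT} and extends it to $\sqrt{2\delta}\,L$ for all channels in case (A).

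\item For three other metrics, $r$ has a closed form:
\[
r=\begin{cases}
2\Phi^{-1}\big(\frac12+\frac{\delta}{2p}\big)&\text{for variational distance},\\[2pt]
\Phi^{-1}(\alpha+\delta/p)-\Phi^{-1}(\alpha)&\text{for missed detection, with }\delta<p(1-\alpha),\\[2pt]
\sqrt{\log(1+\delta/p^2)}&\text{for }\chi_2 .
\end{cases}
\]
Setting $p=1$ gives the capacities for vanishing errors in the same way.
\end{enumerate}

\begin{corollary}[Covert transmission]\label{cor}
Let a sender and a receiver share an unlimited secret key. Require an average decoding error of at most $\epsilon\in(0,1)$, and $\delta$-covertness of the warden's output averaged over message and key. Put $p=1-\epsilon$ and assume $0<\delta<\Delta(p,\infty)$. Then the logarithm of the largest number of messages has the expansion in Theorem~\ref{thm}.
\end{corollary}

The proof is in Section~\ref{sec:trans}. The two ends of~\eqref{eq:rKL} correspond to the bounds of~\cite{BLB} for the Gaussian channel. For DMCs in case (A), neither is tight.

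\subsection*{Proof sketch of achievability}

The encoder has three modes. With probability close to $\lambda_1$ it is silent, which causes errors of the first kind only. With probability close to $\lambda_2$ it sends a beacon determined by the message. The intended receiver accepts the beacon. So may many others, but this costs at most $\lambda_2$. With the remaining probability, close to $p$, it sends a constant composition sequence of weight $\Theta(\sqrt n)$. Averaged over the messages, the beacons are almost invisible, and the warden sees the Gaussian mixture in~\eqref{eq:r}.

If the third mode fails with probability $\xi$, then it must be used more often, which costs $\Theta(\xi\sqrt n)$ in $\log\log M$. Backing off by $\tau$ standard deviations costs $\Theta(\tau n^{1/4})$ and gives $\xi\approx e^{-\tau^2/2}$. The two costs balance at $\tau=\sqrt{(\log n)/2}$.

\subsection*{Proof sketch of converse}

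A counting argument shows that the information density exceeds roughly $\log\log M$ with probability at least about $p$. The warden computes a statistic that is approximately $\cN(s(\x),1)$ under input $\x$. We choose it so that every symbol of $\A$ moves it in the same direction, by an amount at least proportional to the information that the symbol carries. Covertness then gives $\E\psi(s(\X))\lesssim p$ for a non-decreasing function $\psi$ with $\psi(0)=0$ and $\psi(r)=1$. A pointwise comparison of the two bounds finishes the proof. A small quadratic term in the statistic forces the input type to be nearly optimal, which identifies the constant $V$.

Both proofs use the following coordinates. Let $\Lambda:\cZ\to\mathbb R^d$ have as components an orthonormal basis of the mean-zero functions in $L^2(Q_0)$, and set $\Lambda=0$ outside the support of $Q_0$. Put $v_x=\E_{Q_x}\Lambda$ and $v(\theta)=\sum_{x\in\A}\theta_xv_x$. Then $v_0=0$, and on the support of $Q_0$,
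\begin{equation}\label{eq:coord}
Q_x/Q_0=1+\ip{v_x}{\Lambda}\quad\text{for }x\in\A\cup\{0\}.
\end{equation}
In particular $\chi(\theta)=\|v(\theta)\|^2$. Let $\cL$ be the span of the $v_x$ with $x$ free, and let $\pr$ be the orthogonal projection onto $\cL^\perp$.

\begin{lemma}\label{lem:geo}
In cases (A) and (B), the following hold.
\begin{enumerate}
\item $\sum_{x\text{ not free}}\theta_x\le c\|v(\theta)\|$ for all $\theta\ge0$.
\item The maximum in~\eqref{eq:L} is attained and positive. There is a unit vector $g\in\cL^\perp$ such that $v(\theta)=g$ for every maximizer $\theta$, and $L\ip{v_x}g\ge a_x\ge0$ for all $x\in\A$.
\item In case (A), the minimum $V$ is attained, and for all $\theta\ge0$,
\[
\textstyle\sum_x\theta_xV_x\ge rV-c\big(\|\pr v(\theta)-rg\|+|\ip\theta a-rL|\big).
\]
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:aux}. From now on,
\[
b\triangleq(\log n)^{2/3},\qquad \tau\triangleq\sqrt{(\log n)/2},\qquad \sigma\triangleq\sqrt{rV}.
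\]
Note that $e^{O(b)}=n^{o(1)}$, while $e^{-cb^2}$ is smaller than every power of $1/n$.

\section{Achievability}\label{sec:ach}

\subsection{Input distributions}

In cases (A) and (B), fix a maximizer $\theta^*$ in~\eqref{eq:L}, chosen to attain $V$ in case (A). For $\rho\in[r/2,r]$, let $\Pi$ be uniform on the sequences with $\lfloor\rho\theta^*_x\sqrt n\rfloor$ copies of each $x\in\A$ and zeros elsewhere. Their weight is $l=\Theta(\sqrt n)$.

Fix an informative $x_*\in\A$ and an output $y_*$ with $P_{x_*}(y_*)>P_0(y_*)$. A \emph{beacon} is a sequence with $k=\lceil\log^2n\rceil$ copies of $x_*$ and zeros elsewhere. Let $\Pi_0$ be uniform on the beacons. For a beacon $\x$, let $\cE_\x$ be the set of $\y$ for which the frequency of $y_*$ on the support of $\x$ exceeds $(P_{x_*}(y_*)+P_0(y_*))/2$. A sequence drawn from $\Pi$ meets that support with probability at most $kl/n$. Hence, by Hoeffding's inequality,
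\begin{equation}\label{eq:beacon}
P_\x(\cE_\x^c)\le e^{-ck},\qquad P_\zero(\cE_\x)\le e^{-ck},\qquad P_\Pi(\cE_\x)\le e^{-ck}+kl/n .
\end{equation}

In case (C), let $\Pi=\pi^{\otimes n}$, where $\pi$ attains $C_0$. No beacon is used in this case.

\subsection{Existence of an identification code}

\subsubsection{Encoder and demapping regions}
For a threshold $\gamma$, define
\[
\F_\x\triangleq\big\{\y:P_\x(\y)>e^\gamma\max\{P_\zero(\y),P_\Pi(\y)\}\big\},\qquad
\xi\triangleq\E_{\X\sim\Pi}P_\X(\F_\X^c).
\]
For every $\x$, summing the defining inequality over $\F_\x$ gives
\begin{equation}\label{eq:F}
P_\zero(\F_\x)\le e^{-\gamma},\qquad P_\Pi(\F_\x)\le e^{-\gamma}.
\end{equation}
In cases (A) and (B), the probabilities of the three modes are
\begin{equation}\label{eq:q}
q_1=\lambda_1-\xi-n^{-1/3},\qquad q_2=\lambda_2-n^{-1/3},\qquad q=p+\xi+2n^{-1/3}.
\end{equation}
In case (C), they are $q_1=q_2=0$ and $q=1$.

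Let $N=\lfloor e^\gamma/n\rfloor$ and $M=\lfloor\exp(N/(2n^2))\rfloor$. For each message $m$, independently draw $\X_{m,0}\sim\Pi_0$ and $\X_{m,1},\dots,\X_{m,N}\sim\Pi$. Writing $\mathbf 1_\x$ for the point mass at $\x$, set
\[
U_m=q_1\mathbf 1_\zero+q_2\mathbf 1_{\X_{m,0}}+\frac qN\sum_{j=1}^N\mathbf 1_{\X_{m,j}},\qquad
\D_m=\cE_{\X_{m,0}}\cup\bigcup_{j=1}^N\F_{\X_{m,j}} .
\]
The set $\cE_{\X_{m,0}}$ is omitted in case (C). The $U_m$ are i.i.d.\ with mean
\[
U^\circ\triangleq q_1\mathbf 1_\zero+q_2\Pi_0+q\Pi .
\]

\subsubsection{Performance guarantees}
\begin{lemma}\label{lem:code}
Suppose $\gamma\ge n^{1/3}$ and $\xi\to0$. Then $\log\log M\ge\gamma-4\log n$, and some realization of the code has error levels $(\lambda_1,\lambda_2,\lambda_3)$ and satisfies
\begin{equation}\label{eq:close}
\bar U\ll U^\circ,\qquad \max_\x|\bar U(\x)-U^\circ(\x)|\le e^{-n^2}.
\end{equation}
\end{lemma}

\begin{proof}
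The bound on $M$ follows from its definition. By~\eqref{eq:beacon} and~\eqref{eq:F}, every realization satisfies
\begin{equation}\label{eq:Dsmall}
P_\zero(\D_m)\le2/n,\qquad P_\Pi(\D_m)=O(n^{-1/2}\log^2n).
\end{equation}
The first inequality bounds the error of the third kind.

For $m'\ne m$, the set $\D_m$ is independent of the sequences of $m'$. By Hoeffding's inequality, each of the $M^2$ inequalities
\[
\frac1N\sum_{j=1}^NP_{\X_{m,j}}(\F^c_{\X_{m,j}})\le\xi+\frac1n,\qquad
\frac1N\sum_{j=1}^NP_{\X_{m',j}}(\D_m)\le P_\Pi(\D_m)+\frac1n
\]
fails with probability at most $e^{-2N/n^2}$. Since $M^2\le e^{N/n^2}$, they all hold with probability tending to one. In that event,
\[
P_{U_m}(\D_m^c)\le q_1+e^{-ck}+\xi+1/n\le\lambda_1,\qquad
P_{U_{m'}}(\D_m)\le q_2+O(n^{-1/2}\log^2n)\le\lambda_2 .
\]
The second bound uses~\eqref{eq:Dsmall} and counts every beacon as an error.

Finally, $\bar U(\x)$ is an average of $M\ge e^{3n^2}$ i.i.d.\ variables in $[0,1]$. Hence~\eqref{eq:close} fails with probability at most $2|\cX|^n\exp(-2Me^{-2n^2})\to0$.
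\end{proof}

\subsection{Analysis of covertness}

For a law $U$ on $(\A\cup\{0\})^n$, let $\Gamma_U=Q_U/Q_\zero$ on the support of $Q_\zero$. Since $\Gamma_{\mathbf 1_\x}\le e^{O(n)}$, condition~\eqref{eq:close} implies
\begin{equation}\label{eq:Gclose}
|\Gamma_{\bar U}-\Gamma_{U^\circ}|\le1/n .
\end{equation}
In case (C) we have $\Gamma_{U^\circ}=1$, so $\dd(Q_{\bar U}\|Q_\zero)\to0$. The other cases are covered by the next lemma, which is proved in Appendix~\ref{app:cov}.

\begin{lemma}\label{lem:cov}
In cases (A) and (B), let $q_1,q_2,q\ge0$ sum to one, with $q_1$ bounded away from zero. If $\bar U$ satisfies~\eqref{eq:close}, then, uniformly in $\rho\in[r/2,r]$,
\[
\dd(Q_{\bar U}\|Q_\zero)\le\Delta(q,\rho)+O(n^{-1/3}).
\]
In case (A), we also have $\chi_2(P_\Pi\|P_\zero)=O(1)$.
\end{lemma}

\subsection{Choice of the parameters}\label{sec:par}

Fix a small $\varepsilon>0$, and let $(\X,\Y)$ have law $\Pi(\x)P_\x(\y)$. In each case we check that $\xi\to0$ and that the code is $\delta$-covert. Lemma~\ref{lem:code} then gives the lower bound in Theorem~\ref{thm}, because $\varepsilon$ is arbitrary.

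\subsubsection{Case (A)}
Take
\[
\rho=r-\varepsilon n^{-1/4},\qquad\gamma=\rho L\sqrt n-(\sigma\tau+2\varepsilon)n^{1/4}.
\]
By Lemma~\ref{lem:cov} and Markov's inequality, $P_\Pi(\Y)\le nP_\zero(\Y)$ except with probability $O(1/n)$. Given $\X$, the variable $\log(P_\X(\Y)/P_\zero(\Y))$ is a sum of $l$ bounded independent terms. Its mean is $\rho L\sqrt n-O(1)$, and its variance is at most $\sigma^2\sqrt n$. Bernstein's inequality with $t=(\sigma\tau+\varepsilon)n^{1/4}$ gives
\[
\xi\le\exp\Big(-\frac{t^2}{2\sigma^2\sqrt n+ct}\Big)+O(1/n)=o(n^{-1/4}).
\]
For the last step, the fraction is at least $\frac14\log n+\varepsilon\tau/\sigma-o(1)$ if $\sigma>0$, and at least $cn^{1/4}$ if $\sigma=0$. Thus $q=p+o(n^{-1/4})$. Lemmas~\ref{lem:Delta} and~\ref{lem:cov} now give
\[
\dd(Q_{\bar U}\|Q_\zero)\le\Delta(p,\rho)+o(n^{-1/4})\le\delta-c\varepsilon n^{-1/4}+o(n^{-1/4})<\delta .
\]

\subsubsection{Case (B)}
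Take $\rho=r-\varepsilon$ and $\gamma=\frac12(r-2\varepsilon)L\sqrt n\log n$. The law $\Pi$ is at most $(n+1)^{|\cX|}$ times the i.i.d.\ law with the same marginal. Therefore
\[
\max\{P_\zero(\y),P_\Pi(\y)\}\le(n+1)^{|\cX|}\prod_i\big(P_0(y_i)+l/n\big).
\]
Consider $\log[P_{X_i}(Y_i)/(P_0(Y_i)+l/n)]$. It is at least $-cn^{-1/2}$ if $X_i=0$, at least $-c$ if $X_i\ne0$, and at least $\frac12\log n-c$ if $P_0(Y_i)=0$. With $J=|\{i:P_0(Y_i)=0\}|$, it follows that
\[
\log\frac{P_\X(\Y)}{\max\{P_\zero(\Y),P_\Pi(\Y)\}}\ge\tfrac12J\log n-O(\sqrt n).
\]
The count $J$ has mean $\rho L\sqrt n-O(1)$ and variance $O(\sqrt n)$, so $\xi\to0$. Hence $\dd(Q_{\bar U}\|Q_\zero)\le\Delta(p,\rho)+o(1)<\delta$.

\subsubsection{Case (C)}
Take $\gamma=n(C_0-\varepsilon)$. By the law of large numbers, $\frac1n\log(P_\X(\Y)/P_\Pi(\Y))$ tends to $C_0$ in probability. Likewise $\frac1n\log(P_\X(\Y)/P_\zero(\Y))$ tends to $\sum_x\pi_x\DD(P_x\|P_0)\in[C_0,\infty]$. Thus $\xi\to0$, and covertness was shown after~\eqref{eq:Gclose}.

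\section{Converse}\label{sec:conv}

Fix a $\delta$-covert code with $M$ messages and error levels $(\lambda_1,\lambda_2,\lambda_3)$, and let $\X\sim\bar U$. The level $\lambda_3$ will not be used.

\subsection{The constraint imposed by the receivers}

For a distribution $R$ on $\cY^n$ and a threshold $\gamma\ge0$, let
\[
\varphi(\x)\triangleq P_\x\big(\{\y:P_\x(\y)>e^\gamma R(\y)\}\big).
\]
The next lemma is a version of Watanabe's converse~\cite{Wat} in which the worst-case input is replaced by the average input of the code.

\begin{lemma}\label{lem:count}
If $\log\log M\ge\gamma+4\log n$, then $\E\varphi(\X)\ge p-3/n$.
\end{lemma}

\begin{proof}
Let $\nu_\x(\y)$ equal $P_\x(\y)$ when $P_\x(\y)\le e^\gamma R(\y)$, and zero otherwise. Put $\nu_m=\sum_\x U_m(\x)\nu_\x$ and $\varphi_m=\sum_\x U_m(\x)\varphi(\x)$. Then $P_{U_m}-\nu_m$ is a non-negative measure of mass $\varphi_m$.

Draw $K=\lceil n^2e^\gamma\rceil$ independent sequences $\X_j\sim U_m$. Since $\nu_\x(\y)^2\le e^\gamma R(\y)\nu_\x(\y)$, the Cauchy--Schwarz inequality gives
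\[
\E\sum_\y\Big|\frac1K\sum_{j=1}^K\nu_{\X_j}(\y)-\nu_m(\y)\Big|
\le\sum_\y\sqrt{\frac{e^\gamma R(\y)\nu_m(\y)}K}\le\frac1n .
\]
Assign to each message a $K$-tuple for which the sum on the left is at most $1/n$. If two messages $m\ne m'$ receive the same tuple, then
\[
1-\lambda_1\le\varphi_m+\nu_m(\D_m)\le\varphi_m+\nu_{m'}(\D_m)+2/n\le\varphi_m+\lambda_2+2/n .
\]
So $\varphi_m\ge p-2/n$ whenever $m$ shares its tuple with another message. The number of messages that do not share their tuple is at most $|\cX|^{nK}$. This is at most $\sqrt M\le M/n$, because $\log M\ge n^4e^\gamma$. Averaging over $m$ proves the lemma.
\end{proof}

\subsection{The constraint imposed by the warden}

For an input $\x$ and a symbol $x\in\A$, let $\theta_x$ be the number of occurrences of $x$ in $\x$, divided by $\sqrt n$. Write $v=v(\theta)$. Call $\x$ \emph{quiet} if $\|v\|\le2b$ and $\x$ has at most $\log^2n$ revealing entries. Call it \emph{loud} otherwise. A quiet input satisfies
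\begin{equation}\label{eq:type}
\frac1n\sum_iQ_{x_i}=Q_0+O(b/\sqrt n).
\end{equation}

In cases (A) and (B), let $\cH=(\cL+\mathbb Rg)^\perp$, let $w^\perp$ denote the projection of a vector $w$ onto $\cH$, and put $\eta=n^{-1/6}$. Define
\[
s(\x)\triangleq\begin{cases}\ip vg+\eta\|v^\perp\|^2&\text{if $\x$ is quiet},\\ \infty&\text{if $\x$ is loud}.\end{cases}
\]
By Lemma~\ref{lem:geo}, every quiet input satisfies
\begin{equation}\label{eq:dual}
0\le\ip\theta a/L\le\ip vg\le s(\x).
\end{equation}
In case (C), set $s(\x)=0$ for quiet inputs and $s(\x)=\infty$ for loud inputs.

\begin{lemma}\label{lem:stat}
Let $\epsilon_n=n^{-1/3}\log^2n$. The warden has a possibly randomized statistic $S\in\mathbb R\cup\{\infty\}$ such that, for all $\x$ and all $t\in\mathbb R$,
\[
Q_\x(S>t)\ge\Phi(s(\x)-t)-\epsilon_n,\qquad Q_\zero(S>t)\le\Phi(-t)+\epsilon_n .
\]
\end{lemma}

\begin{proof}
Let $T=n^{-1/2}\sum_i\Lambda(Z_i)$. The warden raises an \emph{alarm} if $\|T\|>b$ or if some $Z_i$ lies outside the support of $Q_0$. Set $S=\infty$ after an alarm and $S=S'$ otherwise, where in cases (A) and (B)
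\[
S'=\ip Tg+\eta\big(\|T^\perp\|^2-\dim\cH\big).
\]
In case (C), $S'$ is an independent standard normal variable.

Hoeffding's inequality gives $Q_\x(\|T-\E T\|>b/2)\le e^{-cb^2}$ for all $\x$. In particular, the probability of an alarm under $Q_\zero$ is at most $e^{-cb^2}$. An input with more than $\log^2n$ revealing entries avoids the alarm with probability at most $e^{-c\log^2n}$. Every other input satisfies
\begin{equation}\label{eq:mean}
\E T=v+O(n^{-1/2}\log^2n).
\end{equation}
If such an input is loud, then $\|\E T\|>3b/2$, and it avoids the alarm with probability at most $e^{-cb^2}$. This settles all loud inputs.

Now $S\ge S'$, and $\zero$ is quiet with $s(\zero)=0$. It therefore suffices to show that, for quiet $\x$,
\begin{equation}\label{eq:clt}
Q_\x(S'\le t)=\Phi(t-s(\x))+O(\eta^2b^2).
\end{equation}
This is immediate in case (C). In the other cases, the covariance of $T$ is
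\[
\frac1n\sum_i\E_{Q_{x_i}}\Lambda\Lambda^{\mathsf T}-\frac1n\sum_iv_{x_i}v_{x_i}^{\mathsf T}.
\]
By~\eqref{eq:type}, the first term is $I+O(b/\sqrt n)$. In the second term, $\pr v_{x_i}=0$ when $x_i$ is zero or free, and by Lemma~\ref{lem:geo} there are $O(b\sqrt n)$ other positions. So $\pr T$ has covariance $I+O(b/\sqrt n)$ on $\cL^\perp$.

By~\eqref{eq:mean} and Pinsker's inequality, the Gaussian law with the mean and covariance of $\pr T$ is within variational distance $O(n^{-1/2}\log^2n)$ of $\cN(\pr v,I)$. The event $\{S'\le t\}$ is a convex set of values of $\pr T$. By Lemma~\ref{lem:BE}, we may thus compute its probability under $\cN(\pr v,I)$, with total error $O(n^{-1/2}\log^2n)$.

Under this Gaussian law, $S'=s(\x)+G+\eta\,\Xi$. Here $\Xi$ is independent of $G$, has mean zero, and has variance $2\dim\cH+4\|v^\perp\|^2=O(b^2)$. Since $\Phi''$ is bounded, a Taylor expansion of $\E\Phi(t-s(\x)-\eta\,\Xi)$ gives~\eqref{eq:clt}.
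\end{proof}

\begin{lemma}\label{lem:psi}
There is a non-decreasing function $\psi$ on $[0,\infty]$, depending only on $\dd$, $p$ and $\delta$, such that
\begin{equation}\label{eq:psi}
\E\psi(s(\X))\le p+n^{-1/3+o(1)} .
\end{equation}
It satisfies $\psi(0)=0$ and $\psi(r)=1$, and its derivative on $[0,r+1]$ lies between two positive constants.
\end{lemma}

\begin{proof}
Write $s_1=\min\{s(\X),r+1\}$. We shall find a function $H(s)=\E h(s+G)$, with $h$ as in~\eqref{eq:stein}, such that
\begin{equation}\label{eq:H}
\E H(s_1)\le(1-p)H(0)+pH(r)+n^{-1/3+o(1)} .
\end{equation}
The lemma then holds with $\psi(s)=[H(\min\{s,r+1\})-H(0)]/[H(r)-H(0)]$.

First let $\dd=\dd_\alpha$. Put $t_\alpha=\Phi^{-1}(1-\alpha)$ and $H(s)=\Phi(s-t_\alpha)$, so that $h$ is the indicator of $(t_\alpha,\infty)$. By Lemma~\ref{lem:stat}, the test $\{S>t_\alpha+c\epsilon_n\}$ has level at most $\alpha$ for a suitable $c$. Its power is at least $\E H(s_1)-O(\epsilon_n)$. By covertness and~\eqref{eq:r}, its power is also at most $\alpha+\delta=(1-p)H(0)+pH(r)$. This is~\eqref{eq:H}.

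Now let $\dd=\dd_f$. Put $\ell=\ell_{p,r}$, $h=f'\circ\ell$ and $h^*=\ell h-f\circ\ell$. By convexity of $f$, both $h$ and $h^*$ are non-decreasing. They are bounded in absolute value by $c(1+e^{2rt})$. The function $h$ is not constant, because the range of $\ell$ contains a neighborhood of $1$.

Convexity also gives $f(u)\ge uh(t)-h^*(t)$ and $f'(\infty)\ge h(t)$ for all $u\ge0$ and all $t$. Let $\bar S$ be $S$ clipped to $[-b,b]$, and apply these inequalities with $t=\bar S$. We obtain
\[
\delta\ge\dd_f(Q_{\bar U}\|Q_\zero)\ge\E_{Q_{\bar U}}h(\bar S)-\E_{Q_\zero}h^*(\bar S).
\]
The monotone functions $h$ and $h^*$ vary by $e^{O(b)}=n^{o(1)}$ on $[-b,b]$. By Lemma~\ref{lem:stat}, we may replace $S$ by $s_1+G$ in the first expectation and by $G$ in the second, losing at most $n^{-1/3+o(1)}$. Here $G$ is independent of $\X$. Removing the clipping from these Gaussian variables costs $O(e^{-cb^2})$. Hence
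\[
\delta\ge\E H(s_1)-\E h^*(G)-n^{-1/3+o(1)} .
\]
On the other hand, $\delta=\E f(\ell(G))=(1-p)H(0)+pH(r)-\E h^*(G)$. Subtracting gives~\eqref{eq:H}.
\end{proof}

\subsection{Combining the two constraints}

Fix a small $\varepsilon>0$. In each case we choose $R$ and $\gamma$ so that, for large $n$, the inequality $\E\varphi(\X)\ge p-3/n$ contradicts~\eqref{eq:psi}. Lemma~\ref{lem:count} then gives $\log\log M<\gamma+4\log n$, and letting $\varepsilon\to0$ proves the upper bound in Theorem~\ref{thm}. Let $\mathsf u$ be the uniform distribution on $\cY$.

\subsubsection{Case (A)}
Take $R=((1-1/n)P_0+\mathsf u/n)^{\otimes n}$ and $\gamma=\gamma_0+\log^4n$, where
\[
\gamma_0=rL\sqrt n-\sigma\tau n^{1/4}+(L+2\sigma+1)\varepsilon n^{1/4}.
\]
For quiet $\x$, each revealing entry contributes $O(\log n)$ to $\log(P_\x(\Y)/R(\Y))$. Replacing $R$ by $P_\zero$ at the other positions lowers this quantity by at most $2$. Therefore
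\[
\varphi(\x)\le P_\x(\imath>\gamma_0),\qquad \imath\triangleq\sum_{i:x_i\in\A}\log\frac{P_{x_i}(Y_i)}{P_0(Y_i)} .
\]
The sum $\imath$ has mean $\mu=\sqrt n\ip\theta a$ and variance $\omega=\sqrt n\sum_x\theta_xV_x$.

Let $c_1>0$ be a lower bound for $\psi'$ on $[0,r+1]$. We claim that every input $\x$ satisfies
\begin{equation}\label{eq:point}
(1+c_1\varepsilon n^{-1/4})\,\varphi(\x)\le\psi(s(\x))+1/n .
\end{equation}
Taking expectations in~\eqref{eq:point} gives $(1+c_1\varepsilon n^{-1/4})(p-3/n)\le p+n^{-1/3+o(1)}$, which is the desired contradiction. To prove the claim, write $s=s(\x)$ and $\zeta=n^{-1/4}\log n$.

If $s\ge r+\varepsilon n^{-1/4}$, then $\psi(s)\ge1+c_1\varepsilon n^{-1/4}$, and~\eqref{eq:point} holds. So assume $s<r+\varepsilon n^{-1/4}$. Then $\x$ is quiet, and~\eqref{eq:dual} gives
\begin{equation}\label{eq:mu}
\mu<rL\sqrt n+L\varepsilon n^{1/4}.
\end{equation}
Every informative symbol of $\A$ has $a_x>0$. So $\imath$ has $O(\sqrt n)$ non-zero terms, all of them bounded, and $\omega=O(\sqrt n)$. Two possibilities remain.
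\begin{itemize}
\item Suppose $\ip\theta a\le L(r-\zeta)$. Then $\gamma_0-\mu\ge\frac12Ln^{1/4}\log n$. Hoeffding's inequality gives $\varphi(\x)\le e^{-c\log^2n}$, and~\eqref{eq:point} holds.

\item Suppose $\ip\theta a>L(r-\zeta)$. By~\eqref{eq:dual}, all three of $\ip\theta a/L$, $\ip vg$ and $s$ lie in $(r-\zeta,r+\zeta)$. Hence $\psi(s)\ge1-O(\zeta)$, and it suffices to prove that
\begin{equation}\label{eq:fail}
P_\x(\imath\le\gamma_0)/\zeta\to\infty
\end{equation}
uniformly over these inputs. If $\sigma=0$, then $\gamma_0-\mu\ge\varepsilon n^{1/4}$ by~\eqref{eq:mu}, and Cantelli's inequality bounds the probability below by a positive constant.

Let $\sigma>0$. From $\eta\|v^\perp\|^2=s-\ip vg\le2\zeta$ we get $\|\pr v-rg\|=O(n^{-1/25})$. Lemma~\ref{lem:geo} then gives $\omega\ge\sqrt n\,(\sigma^2-O(n^{-1/25}))$. Together with~\eqref{eq:mu}, this yields
\[
\frac{\mu-\gamma_0}{\sqrt\omega}\le(\tau-2\varepsilon)\big(1+O(n^{-1/25})\big)\le\tau-\varepsilon .
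\]
By Lemma~\ref{lem:BE} in dimension one, and since $e^{-\tau^2/2}=n^{-1/4}$,
\[
P_\x(\imath\le\gamma_0)\ge\Phi(\varepsilon-\tau)-O(n^{-1/4})\ge n^{-1/4}\big(c\,e^{\varepsilon\tau}/\tau-O(1)\big).
\]
As $\zeta=2\tau^2n^{-1/4}$, this proves~\eqref{eq:fail}.
\end{itemize}

\subsubsection{Case (B)}
Take $R=((1-n^{-1/2})P_0+n^{-1/2}\mathsf u)^{\otimes n}$ and $\gamma=\frac12(r+2\varepsilon)L\sqrt n\log n$. Let $s(\x)\le r+\varepsilon$. Then $\x$ is quiet, so by Lemma~\ref{lem:geo} it has $O(b\sqrt n)$ informative entries. Each of them contributes to $\log(P_\x(\Y)/R(\Y))$ at most $\frac12\log n+c$ if $P_0(Y_i)=0$, and at most $c$ otherwise. Every other entry contributes at most $2n^{-1/2}$. With $J=|\{i:P_0(Y_i)=0\}|$, we get
\[
\log\frac{P_\x(\Y)}{R(\Y)}\le\tfrac12J\log n+O(b\sqrt n).
\]
By~\eqref{eq:dual}, $\Var J\le\E J\le(r+\varepsilon)L\sqrt n+\log^2n$. Since $b=o(\log n)$, Chebyshev's inequality gives $\varphi(\x)=o(1)$.

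Thus $\E\varphi(\X)\ge p-3/n$ forces $\PP(s(\X)>r+\varepsilon)\ge p-o(1)$. This contradicts~\eqref{eq:psi}, because $\psi(r+\varepsilon)>1$.

\subsubsection{Case (C)}
Let $R$ be the uniform mixture of the laws $(\sum_x\pi_xP_x)^{\otimes n}$ over all input types $\pi$ of length $n$, and take $\gamma=n(C_0+\varepsilon)$. If $\x$ has type $\pi$, then
\[
\log\frac{P_\x(\Y)}{R(\Y)}\le\sum_i\log\frac{P_{x_i}(Y_i)}{\sum_x\pi_xP_x(Y_i)}+O(\log n).
\]
The sum has mean $nI(\pi)$, and its terms are independent and of size $O(\log n)$. If $\x$ is quiet, then~\eqref{eq:type} and compactness give $I(\pi)\le C_0+o(1)$, so $\varphi(\x)=o(1)$.

Thus $\E\varphi(\X)\ge p-3/n$ forces $\X$ to be loud with probability at least $p-o(1)$. This contradicts~\eqref{eq:psi}, because $\psi(\infty)>1$. The proof of Theorem~\ref{thm} is complete.

\subsection{Proof of Corollary~\ref{cor}}\label{sec:trans}

For each value of the key, the decoding regions of a transmission code are disjoint. Hence the probability that decoding is correct and $P_\X(\Y)\le e^\gamma R(\Y)$ is at most $e^\gamma/M$. It follows that $\E\varphi(\X)\ge p-3/n$ whenever $\log M\ge\gamma+4\log n$. This replaces Lemma~\ref{lem:count}, and the rest of the converse uses only the covertness of the average input.

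For achievability, take $\Pi$ and $\gamma$ from Section~\ref{sec:par}. Put $q=p+\xi+2n^{-1/3}$ in cases (A) and (B), and $q=1$ in case (C). The key selects a codebook of $M=\lfloor e^\gamma/n\rfloor$ independent $\Pi$-distributed sequences. Independently, it tells the sender to be silent with probability $1-q$. The receiver looks for the unique index whose codeword $\x$ satisfies $\Y\in\F_\x$. By~\eqref{eq:F}, the error probability is at most $1-q+\xi+1/n\le\epsilon$. The average input is $(1-q)\mathbf 1_\zero+q\Pi$, so covertness follows as in Section~\ref{sec:par}, with $q_2=0$.

\section{Concluding Remarks}\label{sec:end}

At fixed error levels, the capacity of covert identification in the square-root regime is the product of a channel constant and the solution of a one-dimensional Gaussian problem. The strong converse fails because a stochastic encoder can spend its covertness budget on a fraction $1-\lambda_1-\lambda_2$ of its transmissions. Several questions are not resolved here.
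\begin{itemize}
\item We have not determined the error exponents, which were also asked for in~\cite{ZT}, or the second-order terms in cases (B) and (C).
\item Our proofs use finite alphabets. They do not close the gap in~\cite{BLB} for the Gaussian channel itself.
\item As in~\cite{ZT}, covertness is averaged over a uniform message. Both the beacon and the absence of a key rely on this. Requiring covertness for each message separately is a different problem.
\end{itemize}

\appendices

\section{Proofs of Lemmas~\ref{lem:Delta} and~\ref{lem:geo}}\label{app:aux}

\begin{proof}[Proof of Lemma~\ref{lem:Delta}]
For $\dd_\alpha$, the Neyman--Pearson lemma gives $\Delta(q,\rho)=q\,(\Phi(\rho+\Phi^{-1}(\alpha))-\alpha)$, and the assertions follow.

For $\dd_f$, we have $\Delta(q,\rho)=\E f(\ell_{q,\rho}(G))$. Convexity and quadratic growth imply that, for every $u_0>0$,
\begin{equation}\label{eq:lip}
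|f(u)-f(u')|\le c\,(1+u+u')\,|u-u'|\qquad(u,u'\ge u_0).
\end{equation}
Since $\ell_{q,\rho}\ge1-q$, this gives continuity and the local Lipschitz property. For $\rho>0$, the variable $\ell_{q,\rho}(G)$ has no atoms, so $f$ is almost surely differentiable at it. With $h=f'\circ\ell_{q,\rho}$, dominated convergence gives
\[
\partial_\rho\Delta(q,\rho)=q\,\E\big[h(G)(G-\rho)e^{\rho G-\rho^2/2}\big]=q\,\E[Gh(\rho+G)].
\]
This is positive by~\eqref{eq:stein}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:geo}]
Adding witnesses for all the free symbols gives a vector $\theta^0\ge0$ with $v(\theta^0)=0$ whose support is exactly the set of free symbols. By adding a large multiple of $\theta^0$, we see that every element of $\cL$ equals $v(\theta')$ for some $\theta'\ge0$ supported on the free symbols.

1) Suppose $\theta\ge0$ and $\pr v(\theta)=0$. Then $v(\theta+\theta')=0$ for some such $\theta'$, so $\theta$ is supported on the free symbols. By compactness, $\|\pr v(\theta)\|$ is bounded away from zero on the probability vectors supported on the non-free symbols. The claim follows by homogeneity, since the free coordinates do not affect $\pr v(\theta)$.

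2) The vector $a\ge0$ is non-zero and vanishes on the free symbols. So $\{v(\theta):\theta\ge0,\ \ip\theta a=1\}$ is a non-empty closed polyhedron that avoids the origin. It has a unique point of minimum norm. By homogeneity, that point is $g/L$ for a unit vector $g$, and the set of maximizers in~\eqref{eq:L} is
\[
\Theta=\{\theta\ge0:v(\theta)=g,\ \ip\theta a=L\}.
\]
Moreover, $L\|v(\theta)\|-\ip\theta a$ is non-negative for $\theta\ge0$ and vanishes on $\Theta$. Differentiating it at a point of $\Theta$ in the direction of the coordinate $x$ gives $L\ip{v_x}g\ge a_x$. Finally, $\sum_x\theta^0_x\ip{v_x}g=0$ is a sum of non-negative terms. Hence $\ip{v_x}g=0$ for every free $x$, that is, $g\in\cL^\perp$.

3) A non-negative linear function attains its minimum on the polyhedron $\Theta$. Given $\theta\ge0$, add a vector $\theta'\ge0$ supported on the free symbols so that $v(\theta+\theta')=\pr v(\theta)$. This changes neither $\ip\theta a$ nor $\sum_x\theta_xV_x$, because free symbols are not informative. Now apply Lemma~\ref{lem:hof} to $\theta+\theta'$ and the polyhedron $r\Theta$.
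\end{proof}

\section{Proof of Lemma~\ref{lem:cov}}\label{app:cov}

Expectations and the norm $\|\cdot\|_2$ are taken under $Q_\zero$ unless indicated otherwise. We first compare $\Pi$ with an i.i.d.\ input by an orthogonal expansion. Such comparisons are studied in much greater generality by Han and Niles-Weed~\cite{HN}; an elementary estimate suffices here.

For an exchangeable law $U$ on $(\A\cup\{0\})^n$, let $A_j(U)=\E_U[v_{X_1}\otimes\cdots\otimes v_{X_j}]$. By~\eqref{eq:coord}, $\Gamma_U$ is the average over $\X\sim U$ of $\prod_i(1+\ip{v_{X_i}}{\Lambda(Z_i)})$. Expanding the product and using orthonormality gives, for two such laws,
\begin{equation}\label{eq:pars}
\|\Gamma_U-\Gamma_{U'}\|_2^2=\sum_{j=1}^n\binom nj\|A_j(U)-A_j(U')\|^2 .
\end{equation}
Let $c_0=\max_x\|v_x\|$, and write $(l)_j$ for the falling factorial. Let $\Pi'$ be the i.i.d.\ law with the same marginal as $\Pi$. Since $(l)_j/(n)_j\le(l/n)^j$, both $A_j(\Pi)$ and $A_j(\Pi')$ have norm at most $(c_0l/n)^j$. Similarly, $\|A_j(\Pi_0)\|\le(c_0k/n)^j$. Taking $U'=\mathbf 1_\zero$ in~\eqref{eq:pars} gives
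\begin{equation}\label{eq:norms}
\|\Gamma_\Pi\|_2=O(1),\qquad\|\Gamma_{\Pi'}\|_2=O(1),\qquad\|\Gamma_{\Pi_0}-1\|_2=O(k/\sqrt n).
\end{equation}
In case (A), the same computation applies to the receivers' channel and gives $\chi_2(P_\Pi\|P_\zero)=O(1)$.

List the vectors $v_x$ of the $l$ non-zero entries of a sequence in the support of $\Pi$. Then $n^jA_j(\Pi')$ is the sum of the tensor products over all $j$-tuples of indices in this list. The tensor $(n)_jA_j(\Pi)$ is the same sum over tuples of distinct indices. Using $l^j-(l)_j\le\binom j2l^{j-1}$, we obtain
\[
\|A_j(\Pi)-A_j(\Pi')\|\le c_0^j\Big[\frac{(l)_j}{(n)_j}-\frac{(l)_j}{n^j}+\frac{l^j-(l)_j}{n^j}\Big]\le\frac{j^2}l\Big(\frac{c_0l}n\Big)^j .
\]
By~\eqref{eq:pars},
\[
\|\Gamma_\Pi-\Gamma_{\Pi'}\|_2^2\le\frac1{l^2}\sum_{j\ge1}\frac{j^4}{j!}\Big(\frac{c_0^2l^2}n\Big)^j=O(1/n).
\]
Together with~\eqref{eq:Gclose} and~\eqref{eq:norms}, this shows that
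\begin{equation}\label{eq:L2}
\|\Gamma_{\bar U}-(1-q+q\Gamma_{\Pi'})\|_2=O(n^{-1/2}\log^2n).
\end{equation}

Next, $\log\Gamma_{\Pi'}=\sum_i\log(1+\ip w{\Lambda(Z_i)})$ with $w=\rho g/\sqrt n+O(1/n)$. The terms are i.i.d.\ and of size $O(n^{-1/2})$. By Taylor expansion, the sum has mean $-\rho^2/2+O(n^{-1/2})$ and variance $\rho^2+O(n^{-1/2})$. By Lemma~\ref{lem:BE}, its distribution function is uniformly within $O(n^{-1/2})$ of that of $\rho G-\rho^2/2$. Both variables have sub-Gaussian tails, uniformly in $n$, by Lemma~\ref{lem:conc}.

Let $f$ be any function that satisfies~\eqref{eq:lip}. The derivative of $t\mapsto f(1-q+qe^t)$ is at most $c(1+e^{2t})$ in absolute value. Integrate it against the difference of the two distribution functions. The range $|t|\le b$ contributes $n^{-1/2+o(1)}$, and the range $|t|>b$ contributes $O(e^{-cb^2})$. Hence
\[
\E f(1-q+q\Gamma_{\Pi'})=\E f(\ell_{q,\rho}(G))+n^{-1/2+o(1)} ,
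\]
where the last term is a bound on the absolute error. Both $\Gamma_{\bar U}$ and $1-q+q\Gamma_{\Pi'}$ are at least $q_1-1/n$. So~\eqref{eq:lip}, \eqref{eq:norms}, \eqref{eq:L2} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:fapprox}
\E f(\Gamma_{\bar U})=\E f(\ell_{q,\rho}(G))+O(n^{-1/3}).
\end{equation}
Since $Q_{\bar U}\ll Q_\zero$, this proves the lemma for $\dd_f$.

For $\dd_\alpha$, let $u_*=\ell_{q,\rho}(\Phi^{-1}(1-\alpha))$. Every test $\phi$ of level at most $\alpha$ has power
\[
\E[\phi\,\Gamma_{\bar U}]\le u_*\alpha+\E(\Gamma_{\bar U}-u_*)^+ .
\]
Apply~\eqref{eq:fapprox} to the $1$-Lipschitz function $u\mapsto(u-u_*)^+$. The power is then at most $u_*\alpha+\E(\ell_{q,\rho}(G)-u_*)^++O(n^{-1/3})$. The first two terms add up to the power of the Neyman--Pearson test in the Gaussian problem, which is $\alpha+\Delta(q,\rho)$. This proves the lemma for $\dd_\alpha$.

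\begin{thebibliography}{99}
\bibitem{AD} R. Ahlswede and G. Dueck, ``Identification via channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~35, no.~1, 1989.
\bibitem{HV} T. S. Han and S. Verd\'u, ``New results in the theory of identification via channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~38, no.~1, 1992.
\bibitem{Wat} S. Watanabe, ``Minimax converse for identification via channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, no.~1, 2022; arXiv:2011.14741.
\bibitem{BGT} B. A. Bash, D. Goeckel, and D. Towsley, ``Limits of reliable communication with low probability of detection on AWGN channels,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~31, no.~9, 2013.
\bibitem{WWZ} L. Wang, G. W. Wornell, and L. Zheng, ``Fundamental limits of communication with low probability of detection,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~6, 2016.
\bibitem{Blo} M. R. Bloch, ``Covert communication over noisy channels: A resolvability perspective,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~5, 2016.
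\bibitem{TB} M. Tahmasbi and M. R. Bloch, ``First- and second-order asymptotics in covert communication,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~4, 2019; arXiv:1703.01362.
\bibitem{ZZL} Q. Zhang, L. Zhou, and X. Li, ``Exact second-order asymptotics for covert communication over DMCs with variational distance constraints,'' arXiv:2609.24675, 2026.
\bibitem{BLB} C. Bouette, L. Luzzi, and M. Bloch, ``Covert capacity of AWGN channels under average error probability,'' arXiv:2506.14483, 2025.
\bibitem{ZT} Q. Zhang and V. Y. F. Tan, ``Covert identification over binary-input discrete memoryless channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~67, no.~8, 2021; arXiv:2007.13333.
\bibitem{Ros} J. Rosenberger, A. Ibrahim, B. A. Bash, C. Deppe, R. Ferrara, and U. Pereg, ``Capacity bounds for identification with effective secrecy,'' arXiv:2306.14792, 2023.
\bibitem{YCDP} W. Yang, G. Caire, G. Durisi, and Y. Polyanskiy, ``Optimum power control at finite blocklength,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~9, 2015.
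\bibitem{Ste} Y. Steinberg, ``New converses in the theory of identification via channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~44, no.~3, 1998.
\bibitem{BLM} S. Boucheron, G. Lugosi, and P. Massart, \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem{Ben} V. Bentkus, ``A Lyapunov-type bound in $\mathbb R^d$,'' \emph{Theory Probab. Appl.}, vol.~49, no.~2, 2005.
\bibitem{Hof} A. J. Hoffman, ``On approximate solutions of systems of linear inequalities,'' \emph{J. Res. Nat. Bur. Standards}, vol.~49, no.~4, 1952.
\bibitem{HN} Y. Han and J. Niles-Weed, ``Approximate independence of permutation mixtures,'' arXiv:2408.09341, 2024.
\end{thebibliography}

\end{document}
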